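# Morse indices of anisotropic Einstein data via great circles

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Time symmetric initial data for the Einstein equations are Riemannian 3-manifolds whose scalar curvature $R$ is $16\pi$ times the mass density. Bartnik [Ba] observed that prescribing $R$ becomes a parabolic problem when the manifold is foliated by round spheres. Let $g=u^2dr^2+r^2\omega$, where $\omega$ is the standard metric of $S^2$. For the isotropic choice $R=(\lambda+2)/r^2$, $\lambda>0$, the equation is
$$2r\,\partial_ru=u^2\Delta u+u+\tfrac{\lambda}{2}u^3 .$$
Smith [Sm] studied solutions which blow up at a finite radius, say $r=1$, while the metric stays regular. The substitution
$$u=\big(\tfrac{\lambda}{2}(1/r-1)\big)^{-1/2}(1+v),\qquad t=-\lambda^{-1}\log(1-r) \tag{1.1}$$
gives the rescaled equation
$$\partial_tv=(1+v)^2\big(\Delta v+\lambda f(v)\big),\qquad f(v)=v-\frac{v^2}{2(1+v)}=v-\tfrac12v^2+\tfrac12v^3+O(v^4). \tag{1.2}$$
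Its nonconstant equilibria are anisotropic self-similar blow-up profiles.

Fiedler, Hell and Smith [FHS] obtained such equilibria by bifurcation from $v=0$ at $\lambda_\ell=\ell(\ell+1)$. Their main result, Theorem 6.1, says that for $\ell=1,2,3,4$ the branches of maximal isotropy consist of normally hyperbolic $O(3)$-orbits, and it lists their Morse indices. They also deduce heteroclinic orbits between the branches. Their proof passes to a center manifold and takes the eigenvalues from the classification of generic $O(3)$ bifurcations by Chossat, Lauterbach and Melbourne [CLM]. Genericity is checked with Clebsch–Gordan coefficients and expansions tabulated in [FM]. Lappicy [La] has since studied the attractors for other curvatures $R$. We know of no other proof of the theorem.

We give a direct proof, in Theorem 5.1 below. The implicit function theorem reduces the problem to the Hessian of a cubic or quartic form $q$ on the unit sphere of spherical harmonics of degree $\ell$. Along certain great circles, $q$ is an odd cubic in $\cos\theta$ or a quadratic in $\cos^2\theta$. Symmetry supplies a critical point of this polynomial, and that point determines its shape. Only one inequality, for $\ell=3$, requires the values of integrals, and these are moments of monomials. No center manifold, classification of equivariant vector fields, stability table or Clebsch–Gordan coefficient is used. The same circles give the heteroclinic orbits in Theorem 6.1, the only place where we quote a center manifold theorem.

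Some entries in the tables of [FHS] need correction; we refer throughout to the arXiv version. Normal hyperbolicity, the bifurcation types and all indices for odd $\ell$ hold as stated there. Five of the six indices for even $\ell$ do not, and the two arrows between the nontrivial branches at $\ell=4$ must be reversed. We prove the corrected statements. Remarks 5.2 and 6.2 explain why the printed ones cannot hold.

Several ingredients are classical. The reduction is that of Lyapunov and Schmidt, and the branches are constructed as in [CR, Va]. Reduced variational problems on spherical harmonics go back to Busse [Bu], and Sattinger [Sa] studied their linearizations for even $\ell$. A trace identity like (4.5) underlies the instability criterion of [IG]. Two-dimensional fix spaces are a standard source of connecting orbits [CLM, Ma], and both positions of the octahedral harmonic used below are recorded in [BC]. Our contribution is to read off the Hessians from such positions instead of computing them.

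Section 2 describes the symmetric harmonics, and Section 3 contains the reduction. Section 4 determines the Hessians. The theorems follow in Sections 5 and 6, and Section 7 returns to the metric.

## 2 Symmetry and fix spaces

We write $p=(x,y,z)\in S^2$, with polar angle $\vartheta$ and azimuth $\varphi$. The symbol $\int$ without limits denotes the mean value over $S^2$. The corresponding $L^2$ product and norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|$. The group $\Gamma=O(3)$ acts by $(\gamma v)(p)=v(\gamma^{-1}p)$, and we call $\gamma v$ a *copy* of $v$. Let $\Pi_k$ be the orthogonal projection onto the space $V_k=\ker(\Delta+\lambda_k)$ of spherical harmonics.

Fix $\ell\geq1$ and put $V=V_\ell$. For $a\in S^2$ let $Z_a(p)=\sqrt{2\ell+1}\,P_\ell(a\cdot p)$. An orthonormal basis of $V$ consists of $e_0=Z_{(0,0,1)}$ and
$$e_m\propto P_\ell^m(\cos\vartheta)\cos m\varphi,\qquad e_m'\propto P_\ell^m(\cos\vartheta)\sin m\varphi,\qquad 1\le m\le\ell .$$
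The addition theorem gives
$$\langle Z_a,Z_{a'}\rangle=P_\ell(a\cdot a'),\qquad e_0^2+\sum_{m=1}^{\ell}\big(e_m^2+(e_m')^2\big)=2\ell+1. \tag{2.1}$$

We call the following unit vectors $e\in V$, with isotropy groups $K$, the *generators*.

- The *axisymmetric* generator is $e_0$, with $K=O(2)^-$ for odd $\ell$ and $K=O(2)\oplus\mathbb Z_2^c$ for even $\ell$.
- The *tetrahedral* generator, for $\ell=3$, is $\sqrt{105}\,xyz$, with $K=O^-$. The vector $e_2\propto z(x^2-y^2)$ is a copy of it.
- The *hexagonal* generator, for $\ell=3$, is $e_3\propto x^3-3xy^2$, with $K=D_6^d$.
- The *octahedral* generator, for $\ell=4$, is the normalization of $P_4(x)+P_4(y)+P_4(z)$, with $K=O\oplus\mathbb Z_2^c$.

For $1\le\ell\le4$ these are all the maximal isotropy groups, up to conjugacy [IG, CLM]. We use this fact only to know that the list is complete. The dimension of $\Gamma/K$ is 2 in the axisymmetric case and 3 otherwise.

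For $1\le m\le\ell$ consider the great circle
$$C_m=\{\cos\theta\,e_0+\sin\theta\,e_m:\ \theta\in\mathbb R\}$$
in the unit sphere of $V$. Its points other than $\pm e_0,\pm e_m$ are called *inner*. Let $D_m^z$ be the group generated by $\varphi\mapsto\varphi+2\pi/m$ and $\varphi\mapsto-\varphi$. For $m>\ell/2$, Fourier expansion shows that its fix space in $V$ is the plane of $C_m$.

Table 1 lists four families of $m$-fold rotation axes $a$ of generators. Each axis lies in a mirror plane of the generator, and $K$ permutes each family transitively. The four diagonals are $(\pm1,\pm1,\pm1)/\sqrt3$ with an even number of minus signs.

| $\ell$ | generator | $m$ | axes $a$ | number $N$ | $P_\ell(a\cdot a')$, $a\ne a'$ |
|---|---|---|---|---|---|
| 3 | hexagonal | 2 | $(1,0,0)$, $(-\frac12,\pm\frac{\sqrt3}2,0)$ | 3 | $7/16$ |
| 3 | tetrahedral | 3 | diagonals | 4 | $11/27$ |
| 4 | octahedral | 3 | diagonals | 4 | $1/81$ |
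| 4 | octahedral | 4 | coordinate axes | 3 | $3/8$ |

*Table 1: Symmetry axes of the generators with finite isotropy.*

**Lemma 2.1.** *In each row of Table 1 the $N$ functions $Z_a$ are linearly independent. A copy of the generator, with $a$ moved to $(0,0,1)$, is an inner point $\theta_*$ of $C_m$. For $\ell=4$,*
$$\cos^2\theta_*=\tfrac7{27}\ \text{ on } C_3,\qquad \cos^2\theta_*=\tfrac7{12}\ \text{ on } C_4. \tag{2.2}$$
*For every generator $e$, the fix space of $K$ in $V$ is $\mathbb Re$.*

**Proof:** By (2.1), the Gram matrix of the $Z_a$ has ones on the diagonal and a constant from $[0,1)$ elsewhere. So it is positive definite.

Move $a$ to $(0,0,1)$ and a mirror plane through $a$ to $y=0$. The resulting copy is fixed by $D_m^z$, and hence lies on $C_m$. It is not $\pm e_0$, since it is not axisymmetric. It is not $\pm e_m$, since $e_m$ vanishes at the pole and $e(a)\neq0$.

We have $\cos\theta_*=\langle e,Z_a\rangle$. For $\ell=4$, use (2.1) with $P_4(0)=3/8$ and $P_4(1/\sqrt3)=-7/18$. The sum of the $Z_a$ over the coordinate axes has squared norm $21/4$. Its product with $Z_a$ is $-7/6$ for a diagonal and $7/4$ for a coordinate axis. This gives (2.2).

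In each row, the fix space of $K$ lies in the plane spanned by $e$ and $Z_a$, and does not contain $Z_a$. So it is $\mathbb Re$. For $e_0$ the same claim follows by Fourier expansion. $\bowtie$

## 3 Equivariant branching and Morse indices

Put $\mu=\lambda-\lambda_\ell$ and $F(\mu,v)=\Delta v+\lambda f(v)$, and fix $0<\beta<1$. The operator $\Delta+\lambda_\ell$ maps $C^{2+\beta}\cap V^\perp$ isomorphically onto $C^\beta\cap V^\perp$. For small $\mu\in\mathbb R$ and $\xi\in V$, the implicit function theorem therefore gives a unique small $h(\mu,\xi)\in C^{2+\beta}\cap V^\perp$ such that
$$G(\mu,\xi):=F\big(\mu,\xi+h(\mu,\xi)\big)\in V. \tag{3.1}$$
The small equilibria of (1.2) are exactly the functions $\xi+h(\mu,\xi)$ with $G(\mu,\xi)=0$. The maps $h$ and $G$ are smooth. By uniqueness they are equivariant and vanish at $\xi=0$. Differentiating (3.1) there gives $D_\xi h(\mu,0)=0$ and $D_\xi G(\mu,0)=\mu\,\mathrm{id}$.

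Define a $\Gamma$-invariant form $q$ of degree $d$ on $V$ by
$$
\begin{aligned}
q(\xi)&=-\frac{\lambda_\ell}{6}\int\xi^3, && d=3, &&\text{for even }\ell,\\
q(\xi)&=\frac{\lambda_\ell}{8}\sum_{k=0,2,\dots,2\ell}\frac{\lambda_k}{\lambda_k-\lambda_\ell}\,|\Pi_k(\xi^2)|^2, && d=4, &&\text{for odd }\ell .
\end{aligned} \tag{3.2}
$$

**Lemma 3.1.** *We have the Taylor expansion*
$$G(\mu,\xi)=\mu\xi+\nabla q(\xi)+O\big(|\mu||\xi|^2+|\xi|^d\big). \tag{3.3}$$
*The $\xi$-derivative of the remainder is $O(|\mu||\xi|+|\xi|^{d-1})$.*

**Proof:** The terms of order at most one in $\xi$ are known for all $\mu$, so it suffices to expand at $\mu=0$. Let subscripts denote homogeneous Taylor terms. The quadratic part of (3.1) is
$$G_2=(\Delta+\lambda_\ell)h_2-\tfrac{\lambda_\ell}{2}\xi^2 .$$
Hence $G_2=-\frac{\lambda_\ell}{2}\Pi_\ell(\xi^2)$, which is $\nabla q$ for even $\ell$.

For odd $\ell$ we get $G_2=0$ and $h_2=\frac{\lambda_\ell}{2}\sum_k(\lambda_\ell-\lambda_k)^{-1}\Pi_k(\xi^2)$, because $\xi^2$ contains only even degrees $k$. The cubic part of (3.1), projected onto $V$, is then
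$$G_3=\lambda_\ell\,\Pi_\ell\big(\tfrac12\xi^3-\xi h_2\big)=\frac{\lambda_\ell}{2}\sum_k\frac{\lambda_k}{\lambda_k-\lambda_\ell}\,\Pi_\ell\big(\xi\,\Pi_k(\xi^2)\big)=\nabla q(\xi).\qquad\bowtie$$

The linearization of (1.2) at an equilibrium $v$ is
$$A=(1+v)^2L,\qquad L=\Delta+\lambda f'(v),$$
acting in $C^\beta$ with domain $C^{2+\beta}$. The orbit $\Gamma v$ is *normally hyperbolic* if the spectral subspace of $A$ for the imaginary axis is the tangent space of the orbit. The *Morse index* $i$, or strong unstable dimension, is the total multiplicity of the eigenvalues with positive real part.

**Lemma 3.2.** *Let $v=\xi+h(\mu,\xi)$ be an equilibrium with $(\mu,\xi)$ small. The spectrum of $A$ consists of real semisimple eigenvalues, and $D_\xi G(\mu,\xi)$ is symmetric. If $D_\xi G(\mu,\xi)$ has $i_c$ positive eigenvalues, then*
$$\dim\ker A=\dim\ker D_\xi G(\mu,\xi),\qquad i=\ell^2+i_c .$$
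*The same holds for the semilinear linearization $L$ in place of $A$.*

**Proof:** The operator $A$ is self-adjoint, with compact resolvent, in $L^2$ with the weight $(1+v)^{-2}$. By elliptic regularity it has the same spectrum and eigenspaces in $C^\beta$. Its bilinear form is $B(w,w')=\langle Lw,w'\rangle$, which is also the form of $L$ in unweighted $L^2$. So for both operators we need only the nullity and the positive index of $B$.

Differentiating (3.1) gives
$$L(\eta+D_\xi h\,\eta)=D_\xi G\,\eta\in V\qquad\text{for }\eta\in V .$$
Thus the graph of $D_\xi h$ is a $B$-orthogonal complement of $V^\perp$, and on it $B$ is represented by $D_\xi G$.

We may assume $\sup|\lambda f'(v)-\lambda_\ell|<2$. Then $B$ is positive definite on $\bigoplus_{k<\ell}V_k$, which has dimension $\ell^2$, and negative definite on $\bigoplus_{k>\ell}V_k$. So $B$ is nondegenerate on $V^\perp$, with positive index $\ell^2$. Adding the two contributions proves the lemma. $\bowtie$

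In particular, $i_c$ counts the positive ones among the $2\ell+1$ eigenvalues of $L$ near zero. It is therefore the unstable dimension inside a center manifold, as in [FHS, Proposition 6.2].

Now let $e\in V$ be a unit vector whose isotropy group $K$ has fix space $\mathbb Re$. The vector $\nabla q(e)$ is fixed by $K$, so Euler's identity gives $\nabla q(e)=d\,q(e)\,e$. Hence $e$ and all its copies are critical points of $q$ on the unit sphere. The Hessian of this restriction at $e$ is
$$\mathcal H=D^2q(e)-d\,q(e)\,\mathrm{id}\qquad\text{on } e^\perp .$$
It vanishes on the tangent space of $\Gamma e$. If $q(e)\neq0$, let $n_+$ and $n_-$ be the numbers of positive and negative eigenvalues of $\mathcal H/q(e)$. Then
$$n_++n_-\le2\ell-\dim\Gamma/K. \tag{3.4}$$

**Proposition 3.3.** *Assume $q(e)\ne0$. Then the nontrivial $K$-fixed equilibria near $(\mu,v)=(0,0)$ are given, for small $s\neq0$, by one smooth branch*
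$$\mu(s)=-d\,q(e)\,s^{d-2}+O(|s|^{d-1}),\qquad v(s)=se+O(s^2). \tag{3.5}$$
*Their isotropy is exactly $K$. If equality holds in (3.4), then $\Gamma v(s)$ is normally hyperbolic, and*
$$i=\ell^2+1+n_+\ \text{ where }\mu(s)<0,\qquad i=\ell^2+n_-\ \text{ where }\mu(s)>0 .$$

**Proof:** By equivariance and (3.3), $G(\mu,se)=s\,\psi(\mu,s)\,e$ with a smooth function
$$\psi(\mu,s)=\mu+d\,q(e)\,s^{d-2}+O\big(|\mu s|+|s|^{d-1}\big).$$
Solving $\psi=0$ for $\mu$ gives (3.5). The vectors $v(s)$ and $se$ determine each other equivariantly, so they have the same isotropy.

By Lemma 3.1 and (3.5),
$$-\frac{d}{\mu(s)}\,D_\xi G\big(\mu(s),se\big)\ \longrightarrow\ \frac{D^2q(e)}{q(e)}-d\,\mathrm{id}\qquad\text{as } s\to0 .$$
The limit has the eigenvalue $d(d-2)>0$ on $\mathbb Re$, and equals $\mathcal H/q(e)$ on $e^\perp$. Its $1+n_+$ positive and $n_-$ negative eigenvalues keep their signs for small $s$. If equality holds in (3.4), there remain $\dim\Gamma/K$ eigenvalues. These are exactly zero, because $G(\mu(s),\cdot)$ vanishes on the orbit of $se$. Lemma 3.2 completes the proof. $\bowtie$

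## 4 Hessians along great circles

We now determine $n_\pm$ for the generators. By (3.4) it is enough to find $2\ell-\dim\Gamma/K$ independent eigenvectors with nonzero eigenvalues. We write $q_{\theta\theta}$ for the second derivative of $q$ along $C_m$.

**Lemma 4.1.**

1. *At $e_0$, the Hessian acts on $\operatorname{span}(e_m,e_m')$ as multiplication by $q_{\theta\theta}(0)$, taken along $C_m$. This number vanishes for $m=1$.*
2. *At a copy of a generator on $C_m$, $m>\ell/2$, the tangent of $C_m$ is an eigenvector of the Hessian, with eigenvalue $q_{\theta\theta}$.*
3. *In each row of Table 1, $q_{\theta\theta}(\theta_*)$ is an eigenvalue of the Hessian at the generator $e$. Its eigenspace contains the vectors $Z_a-\langle Z_a,e\rangle e$, which span at least $N-1$ dimensions.*

**Proof:** The Hessian at $e_0$ is symmetric and commutes with rotations about the $z$-axis. So it is scalar on each plane $\operatorname{span}(e_m,e_m')$. The plane $m=1$ is tangent to $\Gamma e_0$. This proves (1).

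For (2), the plane of $C_m$ is a fix space, so $\nabla q$ maps it into itself. The derivative of $\nabla q$ at any point of the plane does the same.

For (3), the tangent of $C_m$ at $\theta_*$ is the component of $e_0$ orthogonal to that point. Move the copy back to $e$, apply $K$, and use the independence of the $Z_a$. $\bowtie$

Rotation by $\pi/m$ about the $z$-axis fixes $e_0$ and reverses $e_m$. Therefore only even powers of $\sin\theta$ occur in the restriction of $q$ to $C_m$.

**Lemma 4.2.** *For $\ell=1,3$ we have $q(e)>0$ at every generator. For $\ell=1$, $(n_+,n_-)=(0,0)$. For $\ell=3$, the pair $(n_+,n_-)$ is $(2,2)$ in the axisymmetric case, $(0,3)$ in the tetrahedral case, and $(3,0)$ in the hexagonal case.*

**Proof:** For $\ell=1$ we have $q(e_0)=\frac38|\Pi_2(e_0^2)|^2>0$, and the right side of (3.4) is zero.

Let $\ell=3$. We first show that
$$0<q(e_3)<q(e_2). \tag{4.1}$$
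For a unit vector $\xi$ put $w_k=|\Pi_k(\xi^2)|^2$. Then $w_0=1$ and
$$\tfrac23\,q(\xi)=-w_2+\tfrac52w_4+\tfrac75w_6,\qquad w_4+w_6=\int\xi^4-1-w_2 .$$
We use the elementary mean values
$$\int(xyz)^4=\frac{27}{13!!},\qquad\int(1-z^2)^j=\frac{(2j)!!}{(2j+1)!!}.$$

For $\xi=\sqrt{105}\,xyz$ we get $\int\xi^4=\frac{315}{143}$. By symmetry, $\xi^2$ is orthogonal to all harmonic quadratics. So $w_2=0$ and $w_4+w_6=\frac{172}{143}$.

For $\xi=e_3$ we have $\xi^2=\frac{35}{8}(1-z^2)^3\cos^23\varphi$. This gives $\int\xi^4=\frac{350}{143}$ and $\int z^2\xi^2=\frac19$. Only the azimuthal frequencies 0 and 6 occur in $\xi^2$. So $w_2=5\big(\int P_2(z)\xi^2\big)^2=\frac59$ and $w_4+w_6=\frac{1148}{1287}$.

The coefficients of $w_4$ and $w_6$ lie between $\frac75$ and $\frac52$. Hence
$$0<\frac75\cdot\frac{1148}{1287}-\frac59\le\frac23\,q(e_3)\le\frac52\cdot\frac{1148}{1287}-\frac59=\frac{2155}{1287}<1.68,$$
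whereas
$$\frac23\,q(e_2)\ge\frac75\cdot\frac{172}{143}=\frac{1204}{715}>1.68 .$$
This proves (4.1).

On $C_2$ and on $C_3$, the quartic $q$ is a polynomial of degree at most two in $\cos^2\theta$. By Lemma 2.1 it has an inner critical point $\theta_*$. Therefore
$$q=q(\theta_*)+\kappa\,(\cos^2\theta-\cos^2\theta_*)^2. \tag{4.2}$$
On $C_2$, the point $\theta_*$ is hexagonal and the point $\pi/2$ is tetrahedral, so $\kappa>0$ by (4.1). On $C_3$ the two roles are exchanged, so $\kappa<0$. In particular $q(e_0)>q(e_3)>0$. Formula (4.2) gives the following strict signs of $q_{\theta\theta}$:

| | $\theta=0$ | $\theta=\theta_*$ | $\theta=\pi/2$ |
|---|---|---|---|
| $C_2$ | axisymmetric, $-$ | hexagonal, $+$ | tetrahedral, $-$ |
| $C_3$ | axisymmetric, $+$ | tetrahedral, $-$ | hexagonal, $+$ |

Now apply Lemma 4.1. Part (1) gives $(2,2)$ at $e_0$. Part (3) gives three negative eigenvalues at the tetrahedral generator. At $e_3$ it gives two positive eigenvalues, with eigenvectors even in $z$. Part (2), on $C_3$, adds a third positive eigenvalue at $e_3$, whose eigenvector $e_0$ is odd in $z$. $\bowtie$

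**Lemma 4.3.** *For $\ell=2,4$ we have $q(e)\neq0$ at every generator. For $\ell=2$, $(n_+,n_-)=(0,2)$. For $\ell=4$, the pair $(n_+,n_-)$ is $(2,4)$ in the axisymmetric case and $(0,5)$ in the octahedral case.*

**Proof:** A constant factor in $q$ does not affect the claims, so take $q=\int\xi^3$. Put $b_m=\int e_0e_m^2$ for $0\le m\le\ell$. On $C_m$, with $c=\cos\theta$,
$$q=b_0c^3+3b_mc(1-c^2),\qquad q_{\theta\theta}(0)=3(2b_m-b_0). \tag{4.3}$$
Lemma 4.1(1) gives $b_1=b_0/2$. An inner critical point $c_*=\cos\theta_*$ gives
$$(3c_*^2-1)\,b_m=c_*^2\,b_0. \tag{4.4}$$
Multiplying the second identity of (2.1) by $e_0$ and integrating gives
$$b_0+2(b_1+\dots+b_\ell)=0. \tag{4.5}$$
With (2.2), these relations determine every $b_m$ in terms of $b_0$:
$$\ell=2:\quad b_2=-b_0;\qquad\qquad\ell=4:\quad b_4=\tfrac79b_0,\quad b_3=-\tfrac76b_0,\quad b_2=-\tfrac{11}{18}b_0 .$$

To see that $b_0\ne0$, let $W=(1-z^2)^\ell$. By Rodrigues' formula, $b_\ell$ is a nonzero multiple of
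$$\int_{-1}^1W^{(\ell)}\,W\,dz=(-1)^{\ell/2}\int_{-1}^1\big(W^{(\ell/2)}\big)^2dz\neq0 .$$
So $b_\ell\neq0$, and hence $q(e_0)=b_0\neq0$.

At $e_0$, the double eigenvalues of $\mathcal H/q(e_0)$ for $m\geq2$ are $3(2b_m/b_0-1)$. For $\ell=2$ this is $-9$. For $\ell=4$ the values are $-\frac{20}3$, $-10$ and $\frac53$. This proves the axisymmetric claims.

For $\ell=4$ and $m=3,4$, equations (4.3) and (4.4) give
$$q=\frac{b_m}{c_*^2}\,\big(3c_*^2c-c^3\big). \tag{4.6}$$
At the octahedral point $\theta_*$ we therefore have $q=2b_mc_*\ne0$ and $q_{\theta\theta}/q=-3\tan^2\theta_*$. By (2.2) this is $-\frac{60}7$ on $C_3$ and $-\frac{15}7$ on $C_4$. By Lemma 4.1(3), these two distinct eigenvalues have multiplicities at least 3 and 2. $\bowtie$

## 5 Normal hyperbolicity of anisotropic blow-up profiles

**Theorem 5.1.** *Let $\ell\in\{1,2,3,4\}$, and let $K$ be a maximal isotropy subgroup of $O(3)$ on $V_\ell$. A unique smooth local branch $(\lambda(s),v(s))$ of nontrivial equilibria of (1.2) with isotropy $K$ bifurcates from $(\lambda_\ell,0)$. For even $\ell$ it is transcritical, with $\lambda'(0)\neq0$. For odd $\ell$ it is a subcritical pitchfork, with $\lambda'(0)=0>\lambda''(0)$.*

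*For small $s\ne0$ the orbits $\Gamma v(s)\cong\Gamma/K$ are normally hyperbolic. Their Morse indices $i=\ell^2+i_c$ are those of Table 2.*

| $\ell$ | $K$ | $(n_+,n_-)$ | $(i_c,i)$ for $\lambda<\lambda_\ell$ | $(i_c,i)$ for $\lambda>\lambda_\ell$ |
|---|---|---|---|---|
| 1 | $O(2)^-$ | $(0,0)$ | $(1,2)$ | no branch |
| 2 | $O(2)\oplus\mathbb Z_2^c$ | $(0,2)$ | $(1,5)$ | $(2,6)$ |
| 3 | $O(2)^-$ | $(2,2)$ | $(3,12)$ | no branch |
| 3 | $O^-$ | $(0,3)$ | $(1,10)$ | no branch |
| 3 | $D_6^d$ | $(3,0)$ | $(4,13)$ | no branch |
| 4 | $O(2)\oplus\mathbb Z_2^c$ | $(2,4)$ | $(3,19)$ | $(4,20)$ |
| 4 | $O\oplus\mathbb Z_2^c$ | $(0,5)$ | $(1,17)$ | $(5,21)$ |

*Table 2: Morse indices of the branches with maximal isotropy.*

**Proof:** By Lemmas 4.2 and 4.3, we have $q(e)\ne0$ in all seven cases, and $q(e)>0$ for odd $\ell$. In every case equality holds in (3.4). Apply Proposition 3.3. $\bowtie$

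**Remark 5.2.** For the three transcritical branches, Table 3 of [FHS] gives the subcritical and supercritical indices as $6$ and $5$, $20$ and $20$, and $21$ and $18$. Two checks exclude these pairs without using the signs found in Lemma 4.3.

First, on an axisymmetric branch all small eigenvalues are double, except for the one in the direction of the branch. That one is positive on the subcritical side. So $i_c$ is odd there, whereas the printed values are $i_c=2$ and $i_c=4$.

Second, all nonzero small eigenvalues change sign with $s$. The two values of $i_c$ must therefore add up to $2\ell+1-\dim\Gamma/K$. For $\ell=4$ this requires the sums 7 and 6, whereas the printed sums are 8 and 7.

As an external check, our axisymmetric eigenvalues for $\ell=4$ and $m=0,\dots,4$ have the ratios $9:0:-20:-30:5$. These agree with [BC, Table 2].

## 6 Heteroclinic orbits

We label each bifurcating group orbit by its isotropy. An arrow denotes a solution of (1.2) which converges to a point of the first orbit as $t\to-\infty$, and to a point of the second as $t\to+\infty$.

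We use the following form of the center manifold theorem; see [HI, Chapter 2] for the Hilbert space version with parameters and symmetries. Let $A_0$ be self-adjoint on a Hilbert space $X$, with domain $D$, compact resolvent and kernel $V$. Let $\mathcal N:\mathbb R\times D\to X$ be smooth near zero, with $\mathcal N(0,0)=0$ and $D_v\mathcal N(0,0)=0$. Suppose both commute with a group of linear isometries. Then, for small $\mu$, the equation $\dot v=A_0v+\mathcal N(\mu,v)$ has a locally invariant graph $v=\xi+\tilde h(\mu,\xi)$ over a neighborhood of zero in $V$. The map $\tilde h$ takes values in $D\cap V^\perp$, is equivariant, and has any prescribed finite smoothness. The graph contains all solutions which stay small for all real $t$.

**Theorem 6.1.** *Let $\lambda\neq\lambda_\ell$ be close to $\lambda_\ell$. Every branch $K$ of Table 2 satisfies $K\to0$ where $\lambda<\lambda_\ell$, and $0\to K$ where $\lambda>\lambda_\ell$. In addition,*
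$$
\begin{aligned}
&D_6^d\to O(2)^-\to O^- &&\text{for }\ell=3,\ \lambda<\lambda_3,\\
&O(2)\oplus\mathbb Z_2^c\to O\oplus\mathbb Z_2^c &&\text{for }\ell=4,\ \lambda<\lambda_4,\\
&O\oplus\mathbb Z_2^c\to O(2)\oplus\mathbb Z_2^c &&\text{for }\ell=4,\ \lambda>\lambda_4 .
\end{aligned}
$$

**Proof:** Apply the center manifold theorem to (1.2), with $X=H^2(S^2)$, $D=H^4(S^2)$ and $A_0=\Delta+\lambda_\ell$. The nonlinearity is smooth because it is polynomial in $v$ and $\Delta v$, and $X$ is an algebra. Let $\dot\xi=\tilde G(\mu,\xi)$ be the reduced equation. It leaves all fix spaces invariant.

We have $\tilde h(\mu,0)=0$, since $v=0$ is a solution. Schur's lemma gives $D_\xi\tilde h(\mu,0)=0$. Invariance of the graph means
$$F(\mu,\xi+\tilde h)=(1+\xi+\tilde h)^{-2}(\mathrm{id}+D_\xi\tilde h)\,\tilde G=\big(\mathrm{id}+O(|\xi|)\big)\tilde G .$$
This differs from (3.1) only by the factor $\mathrm{id}+O(|\xi|)$. That factor affects neither the linear term nor, at $\mu=0$, the first nonvanishing Taylor term. So the proof of Lemma 3.1 gives (3.3) for $\tilde G$ as well.

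Put $\mu=-\varepsilon^{d-2}$, $\xi=\varepsilon\zeta$ and $\tau=-\mu t$. Then
$$\partial_\tau\zeta=-\zeta+\nabla q(\zeta)+O(\varepsilon) \tag{6.1}$$
in $C^1$ on bounded sets. For even $\ell$, negative $\varepsilon$ covers $\mu>0$ and reverses time. It therefore suffices to find the arrows claimed for $\lambda<\lambda_\ell$, in the time $\tau$, for small $\varepsilon$ of either sign.

Take a copy $e$ of a generator, with the sign chosen so that $q(e)>0$. On the invariant ray $\zeta=\rho e$, equation (6.1) reads
$$\partial_\tau\rho=-\rho+d\,q(e)\,\rho^{d-1}+O(\varepsilon).$$
It has a repelling equilibrium $\rho>0$, which connects to $0$. By the uniqueness in Proposition 3.3, this equilibrium belongs to the bifurcating branch.

For the other arrows, symmetry lets us take $0<\theta_*<\pi/2$. Consider the arc $0\le\theta\le\theta_*$ of $C_2$ or $C_3$ for $\ell=3$, and of $C_4$ for $\ell=4$. By (4.2) and (4.6), $|q|$ has a nondegenerate positive minimum at one end, a nondegenerate maximum at the other, and no critical point in between. On these three arcs, the minimum and maximum are respectively hexagonal and axisymmetric, axisymmetric and tetrahedral, and axisymmetric and octahedral. Passing to the antipodal arc if necessary, we may assume $q>0$.

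The plane of the arc is invariant. In polar coordinates, (6.1) at $\varepsilon=0$ becomes
$$\partial_\tau\rho=-\rho+d\,q(\theta)\,\rho^{d-1},\qquad\partial_\tau\theta=\rho^{d-2}q_\theta(\theta).$$
The equilibrium on the ray of the minimum is a hyperbolic source. The equilibrium on the ray of the maximum is a hyperbolic saddle, whose stable manifold is transverse to that ray.

Follow this stable manifold backwards in time inside the sector between the two rays. Since $q>0$, the radius stays in a compact subset of $(0,\infty)$. The angle therefore tends monotonically to the minimum, and the solution tends to the source. This connection persists for small $\varepsilon$. Indeed, local stable manifolds vary continuously under $C^1$ perturbations, and a fixed neighborhood of the source remains in its backward basin. The perturbed endpoints are the equilibria on the two invariant rays. $\bowtie$

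**Remark 6.2.** Table 4 of [FHS] has the last two arrows of Theorem 6.1 in the opposite direction. The energy $\int\big(\frac12|\nabla v|^2-\lambda\Phi(v)\big)$, where $\Phi'=f$, is $\Gamma$-invariant and decreases strictly along nonstationary solutions. So the connections just constructed exclude the opposite ones.

## 7 Conclusions and outlook

Through (1.1), each equilibrium of Theorem 5.1 and each heteroclinic orbit of Theorem 6.1 defines a metric of scalar curvature $(\lambda+2)/r^2$ on $[r_0,1)\times S^2$, for any $0<r_0<1$. With $d\sigma=(1/r-1)^{-1/2}dr$ it takes the form
$$g=\tfrac2\lambda(1+v)^2d\sigma^2+r^2\omega .$$
The coordinate $\sigma$ stays finite and $v$ converges as $r\to1$. So $g$ extends continuously and nondegenerately to $r=1$, where the mean curvature $2/(ru)$ of the leaves tends to zero. These are the anisotropic data of [FHS].

Section 3 applies to every $\ell\geq1$. The restriction $\ell\le4$ comes from Section 4: the plane of $C_m$ is the fix space of $D_m^z$ only for $m>\ell/2$, and the remaining modes were determined by rotation invariance and one trace identity. Larger $\ell$ would require further relations.

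## References

[Ba] R. Bartnik, *Quasi-spherical metrics and prescribed scalar curvature*, J. Differential Geom. 37 (1993), 31–71.

[BC] P. Beltrame and P. Chossat, *Onset of intermittent octahedral patterns in spherical Bénard convection*, arXiv:0912.3709.

[Bu] F. H. Busse, *Patterns of convection in spherical shells*, J. Fluid Mech. 72 (1975).

[CLM] P. Chossat, R. Lauterbach and I. Melbourne, *Steady-state bifurcation with O(3)-symmetry*, Arch. Rational Mech. Anal. 113 (1991), 313–376.

[CR] M. G. Crandall and P. H. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971), 321–340.

[FHS] B. Fiedler, J. Hell and B. Smith, *Anisotropic Einstein data with isotropic nonnegative scalar curvature*, arXiv:1207.2116. Journal version: Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015), 401–428.

[FM] B. Fiedler and K. Mischaikow, *Dynamics of bifurcations for variational problems with O(3) equivariance: a Conley index approach*, Arch. Rational Mech. Anal. 119 (1992), 145–196.

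[HI] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems*, Springer, 2011.

[IG] E. Ihrig and M. Golubitsky, *Pattern selection with O(3) symmetry*, Physica D 13 (1984), 1–33.

[La] P. Lappicy, *Space of initial data for self-similar Schwarzschild solutions of the Einstein equations*, arXiv:1808.01904.

[Ma] P. C. Matthews, *Bifurcation in two-dimensional fixed point subspaces*, arXiv:math/0305392.

[Sa] D. H. Sattinger, *Bifurcation from rotationally invariant states*, J. Math. Phys. 19 (1978), 1720–1732.

[Sm] B. Smith, *Blow-up in the parabolic scalar curvature equation*, arXiv:0705.3774.

[Va] A. Vanderbauwhede, *Local Bifurcation and Symmetry*, Pitman, 1982.
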